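\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\PBr}{PBr}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\be}{{\bf e}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\inv}{^{-1}}

\begin{document}
\title[Embeddings in braid groups of surfaces]{Embedding virtual braid groups
and certain Artin groups in braid groups of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
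\maketitle

\section{Introduction and notation}
We show that virtual braid groups, and a large class of Artin groups, are up to
finite index subgroups of braid groups of surfaces. Two properties of the
classical braid groups therefore extend to them: a subgroup of finite index is
built from free groups by successive extensions, and the whole group acts
faithfully on a free group of finite rank. For type $B_n$ both properties are
established combinatorially in \cite{Digne}.

Throughout, $(W,S)$ is a Coxeter system with $S$ finite, and $m_{s,t}$ is the
order of $st$. The Artin group $B_W$ has a generator $\bs$ for each $s\in S$, and
a relation $\bs\bt\bs\ldots=\bt\bs\bt\ldots$, with $m_{s,t}$ letters on each
side, whenever $m_{s,t}$ is finite. For $I\subset S$ let $B_I$ be the subgroup
generated by the $\bs$ with $s\in I$. It is the Artin group of $I$, and
$B_I\cap B_J=B_{I\cap J}$ \cite{Lek}. We write $I-s$ for $I\setminus\{s\}$.

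A subset $I$ is \emph{free of infinity} if $m_{s,t}<\infty$ for all $s,t\in I$.
The group is of \emph{type FC} if every such subset is spherical, that is,
generates a finite subgroup of $W$. Our hypothesis will be:
\begin{enumerate}
\item[(P)] every irreducible subset of $S$ which is free of infinity has type
$A_n$, $B_n$, $I_2(m)$, $\tilde A_n$ or $\tilde C_n$ (with $n\ge2$ in the last
two cases).
\end{enumerate}
Nothing is assumed about the way these subsets overlap. Condition (P) holds for
all groups of type FC with no subdiagram $D_4$, $F_4$ or $H_3$. In particular it
holds for right-angled Artin groups, for even Artin groups of type FC and for
triangle-free Artin groups.

The virtual braid group $VB_n$ is a semi-direct product
$KB_n\rtimes\mathfrak S_n$. By a theorem of Rabenda (see \cite{BB} and
[\cite{GP}, \S6]), $KB_n$ is the Artin group with generators $\delta_{ij}$, for
$1\le i\ne j\le n$, and relations
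\begin{equation}\label{KB}
\delta_{ij}\delta_{kl}=\delta_{kl}\delta_{ij},\qquad
\delta_{ij}\delta_{jk}\delta_{ij}=\delta_{jk}\delta_{ij}\delta_{jk},
\end{equation}
where distinct letters denote distinct indices.

\begin{theorem}\label{artin}
If $(W,S)$ satisfies {\rm(P)}, then a subgroup of finite index of $B_W$ embeds in
a pure braid group of a compact orientable surface with boundary.
\end{theorem}

\begin{theorem}\label{virtual}
For every $n$, the group $KB_n$ embeds in the braid group on $n$ strands of a
compact orientable surface with boundary. The image of $\delta_{ij}$ is a
half-twist exchanging the points $i$ and $j$.
\end{theorem}

\begin{corollary}\label{consequences}
Let $G$ be a virtual braid group, or an Artin group satisfying {\rm(P)}.
\begin{enumerate}
\item[(i)] A subgroup of finite index of $G$ has a finite normal series whose
quotients are free groups (possibly of infinite rank).
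\item[(ii)] $G$ acts faithfully on a free group of finite rank.
\item[(iii)] $G$ embeds in the mapping class group of a closed surface with
finitely many marked points.
\end{enumerate}
\end{corollary}

Part (i) answers, for these groups, Bestvina's question whether Artin groups are
virtually poly-free \cite{Bestvina}. Earlier cases include the classical
spherical types \cite{Brieskorn}, right-angled groups (see \cite{HS}) and even
groups of type FC \cite{BMP}. Embeddings in mapping class groups were known for
types $A_n$ and $D_n$ (see \cite{PV}) and for right-angled groups \cite{CP}. The
closest predecessor of Theorem \ref{artin} is the theorem of Crisp and Wiest
\cite{CW} that right-angled Artin groups embed in pure surface braid groups; Kim
and Koberda \cite{KK} later reduced the surface to a disc. Several extensions of
Artin's action to $VB_n$ have been studied (see \cite{BMN}). The standard one has
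a kernel \cite{Chterental}, and we know of no earlier proof that $VB_n$ has a
faithful action on a free group of finite rank.

The proof starts from a representation by half-twists which need not be faithful.
We modify it by inserting a high power of a Dehn twist at each hyperplane of the
cube complex of Godelle and Paris \cite{GP}. The conditions on hyperplanes are
modelled on the special cube complexes of Haglund and Wise \cite{HW}. The use of
high powers of mapping classes to remove relations comes from
\cite{LR,Koberda,CLM}.

We do not settle these questions for all Artin groups. Our arguments say nothing
about groups containing a subdiagram $D_4$, $F_4$ or $H_3$, nor about the other
irreducible types free of infinity.

\section{Twisting along hyperplanes}
Unless otherwise stated, a surface $\Sigma$ is compact and oriented, with
non-empty boundary and a finite set of interior marked points. Its mapping class
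group $\Mod(\Sigma)$ fixes the boundary pointwise and may permute the marked
points. The braid group $\Br(\Sigma)$ on these points is the kernel of the
homomorphism which forgets them, and $\PBr(\Sigma)$ is its pure subgroup. Curves
and arcs are simple and are taken up to isotopy, the endpoints of arcs being
fixed. We write $i(a,b)$ for the geometric intersection number and $\tau_c$ for
the Dehn twist about $c$. For these notions and for the bigon criterion see
\cite{FM}.

In this section $\Sigma$ is connected of genus at least $2$. For an essential
curve $c$, the annular projection distance $d_c(a,b)$ is defined when $i(a,c)$ and
$i(b,c)$ are positive. It is symmetric, satisfies the triangle inequality, and is
invariant under mapping classes. By [\cite{MM}, \S2] and
[\cite{Behrstock}, Theorem 4.3] there is a constant $C>0$ such that, whenever the
terms are defined,
\begin{gather}
i(a,b)\le2\ \Longrightarrow\ d_c(a,b)\le C,\label{close}\\
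d_c(a,\tau_c^ka)\ge|k|-C,\label{twist}\\
d_c(a,c')>C\ \Longrightarrow\ d_{c'}(a,c)\le C.\label{behrstock}
\end{gather}
The following consequence is standard.

\begin{lemma}\label{chain}
Let $z_1,\ldots,z_h$, with $h\ge2$, be curves such that $i(z_j,z_{j+1})>0$ for
$j<h$ and $d_{z_j}(z_{j-1},z_{j+1})>3C$ for $1<j<h$. Then $i(z_1,z_h)>0$.
\end{lemma}
\begin{proof}
We show by induction on $j\ge2$ that $i(z_1,z_j)>0$ and
$d_{z_j}(z_1,z_{j-1})\le C$. This is clear for $j=2$. If it holds for $j<h$, then
$d_{z_j}(z_1,z_{j+1})>2C$. So $z_1$ meets $z_{j+1}$ by \eqref{close}, and
$d_{z_{j+1}}(z_1,z_j)\le C$ by \eqref{behrstock}.
\end{proof}

Let $X$ be a CAT(0) cube complex. A vertex is \emph{adjacent} to a hyperplane if
it is an end of an edge dual to that hyperplane. Two distinct hyperplanes
\emph{osculate} if they do not cross and are adjacent to a common vertex. The
cubes meeting a hyperplane $H$ form a convex subcomplex isomorphic to
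$H\times[0,1]$, and disjoint convex subcomplexes are separated by a hyperplane.
Hence two disjoint hyperplanes which are not separated by a third osculate.

Suppose that each edge of $X$ has an orientation and a type in a set $S$. We
require that opposite edges of a square have the same orientation and type, and
that crossing hyperplanes have different types. Let $G$ act on $X$ preserving
orientations and types, and let $\varphi_0:G\to\Mod(\Sigma)$ be a homomorphism.

\begin{definition}\label{system}
A system of curves for $\varphi_0$ consists of an essential curve $c_H$ for each
hyperplane $H$, and a curve $\mu_s$ for each $s\in S$, such that:
\begin{enumerate}
\item[(a)] $c_{gH}=\varphi_0(g)c_H$ for all $g\in G$;
\item[(b)] $i(c_H,c_{H'})=0$ if $H$ and $H'$ cross;
\item[(c)] $i(c_H,c_{H'})>0$ if $H$ and $H'$ osculate;
\item[(d)] $i(\mu_s,c_H)$ is $2$ if $H$ has type $s$, and is $0$ otherwise.
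\end{enumerate}
\end{definition}
Nothing is required of hyperplanes which are far apart; they may even have the
same curve.

Fix such a system and an integer $M>6C$. Consider an edge path from $x$ to $y$
crossing $H_1,\ldots,H_r$ in this order. Let $\varepsilon_j=1$ if the $j$-th edge
is traversed according to its orientation, and $\varepsilon_j=-1$ otherwise. Put
$$\Theta(x,y)=\tau_{c_{H_1}}^{\varepsilon_1M}\cdots
\tau_{c_{H_r}}^{\varepsilon_rM}.$$
This product is unchanged by removing a backtrack and, by (b), by pushing the path
across a square. As $X$ is simply connected, it depends only on $x$ and $y$.

\begin{proposition}\label{criterion}
Let $x_0$ be a vertex of $X$. The map
$\varphi(g)=\Theta(x_0,gx_0)\varphi_0(g)$ is a homomorphism $G\to\Mod(\Sigma)$,
and its kernel acts trivially on $X$.
\end{proposition}
\begin{proof}
We have $\Theta(x,y)\Theta(y,z)=\Theta(x,z)$, and (a) gives
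$\Theta(gx,gy)=\varphi_0(g)\Theta(x,y)\varphi_0(g)\inv$. So $\varphi$ is a
homomorphism.

For a hyperplane $H$ put $z_H=\Theta(x_0,x)c_H$, where $x$ is any vertex adjacent
to $H$. Two such vertices are joined by a path which crosses only $H$ and
hyperplanes crossing $H$. The corresponding twists fix $c_H$, so $z_H$ is well
defined. By (a) we have $z_{gH}=\varphi(g)z_H$. By (c) we have $i(z_H,z_{H'})>0$
when $H$ and $H'$ osculate.

Suppose that $H$, of type $s$, separates $H'$ from $H''$, and osculates with them
at vertices $x$ and $y$ respectively. Then $x$ and $y$ are on opposite sides of
$H$. Hence $\Theta(x,y)=\tau_{c_H}^{\pm M}D$, where $D$ is a product of powers of
twists attached to hyperplanes crossing $H$. These hyperplanes do not have type
$s$, so $D$ fixes both $c_H$ and $\mu_s$. By (d) we get
$$i(c_{H'},\mu_s)\le2\quad\text{and}\quad
i(\tau_{c_H}^{\pm M}Dc_{H''},\tau_{c_H}^{\pm M}\mu_s)\le2.$$
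Therefore, by \eqref{close} and \eqref{twist},
$$d_{z_H}(z_{H'},z_{H''})=d_{c_H}(c_{H'},\tau_{c_H}^{\pm M}Dc_{H''})
\ge d_{c_H}(\mu_s,\tau_{c_H}^{\pm M}\mu_s)-2C>3C.$$

Now let $H$ and $H'$ be any two disjoint hyperplanes. Take a longest sequence
$H=H_1,\ldots,H_h=H'$ in which each inner term separates its two neighbours.
Consecutive terms osculate, by maximality. Lemma \ref{chain} then gives
$z_H\ne z_{H'}$.

If $\varphi(g)=1$, then $z_{gH}=z_H$ for every $H$, so $gH$ and $H$ are not
disjoint. They have the same type, so they do not cross, and thus $gH=H$. Since
$g$ preserves orientations, it preserves every half-space, and so it fixes every
vertex.
\end{proof}

\section{Double cosets in the five types}\label{types}
Let $T$ be a Coxeter diagram of one of the types in (P). We attach to it a diagram
$T'$ of type $A$ or $\tilde A$ and a surjection $\pi:T'\to T$.
\begin{itemize}
\item For $A_n$ and $\tilde A_n$ we take $T'=T$.
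\item For $B_n$ and $\tilde C_n$ we take $T'$ of type $A_{2n-1}$ and
$\tilde A_{2n-1}$ respectively. The map $\pi$ is the quotient by a reflection of
the diagram which fixes a vertex.
\item For $I_2(m)$ we take $T'$ of type $A_{m-1}$, and $\pi$ colours its vertices
alternately.
\end{itemize}
The formula $\psi(\bs)=\prod_{\pi(e)=s}\be$ defines an injective homomorphism
$\psi:B_T\to B_{T'}$. For spherical $T$ this is due to Crisp \cite{Crisp1}, who
also shows that $\psi$ respects least common multiples. For $\tilde C_n$ it is due
to Digne \cite{DigneC}. We write $I'=\pi\inv(I)$ for $I\subset T$.

\begin{lemma}\label{descent}
Let $I$ and $J$ be proper subsets of $T$ and let $g\in B_T$. If
$\psi(g)\in B_{I'}B_{J'}$, then $g\in B_IB_J$.
\end{lemma}
\begin{proof}
The subsets $I$, $J$, $I'$, $J'$ are spherical. In a spherical Artin group write
$x\preceq y$ when $x\inv y$ is positive. This is a lattice order, with join
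denoted by $\vee$. Let $\Delta_I$ be the Garside element of $B_I$. If $B_I$ lies
in a spherical Artin group, it is the union of the intervals
$[\Delta_I^{-k},\Delta_I^k]$ of that group. Choose
$x\in E=B_{I'}\cap\psi(g)B_{J'}$.

Suppose that $T$ is spherical. As $\psi$ is injective and respects least common
multiples, we have $\psi(\Delta_I)=\Delta_{I'}$, and $\psi(a)\preceq\psi(b)$
implies $a\preceq b$. For large $k$ the element $x$ lies above
$\psi(\Delta_I^{-k})$ and $\psi(g\Delta_J^{-k})$, and below $\psi(\Delta_I^k)$ and
$\psi(g\Delta_J^k)$. So $y=\Delta_I^{-k}\vee g\Delta_J^{-k}$ lies below
$\Delta_I^k$ and $g\Delta_J^k$. It follows that $y\in B_I\cap gB_J$.

For $\tilde A_n$ there is nothing to prove. For $\tilde C_n$ let $\iota$ be the
involution of $B_{T'}$ given by the reflection of the diagram. The set $E$ is a
coset of $B_{I'\cap J'}$ in $B_{I'}$, so it is a sublattice of $B_{I'}$. It is
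stable under $\iota$. Replacing $x$ by $x\vee\iota(x)$, we may assume that
$\iota(x)=x$. The fixed subgroups of $\iota$ in the spherical groups $B_{I'}$ and
$B_{J'}$ are $\psi(B_I)$ and $\psi(B_J)$ \cite{Crisp2}. Hence
$\psi(g)=x\cdot x\inv\psi(g)$ lies in $\psi(B_IB_J)$.
\end{proof}

We regard the elements of $T'$ as the edges of a path or a cycle $\Gamma_0$ with
vertices $1,\ldots,k$. To \emph{thicken} a graph is to build an oriented surface
from it, with a disc around each vertex and a band along each edge. The vertices
become the marked points. Thickening $\Gamma_0$ gives a disc or an annulus $R_0$.
We identify $B_{T'}$ with a subgroup of $\Br(R_0)$ by sending $\be$ to the
half-twist along $e$. This map is injective, by Artin's theorem for the disc and
by \cite{KP} for the annulus.

Let $\gamma_e$ be the cocore of the band $e$, that is, the arc which crosses it
from side to side. If $I'\subset T'$ is a proper subset, cutting $R_0$ along the
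$\gamma_e$ with $e\notin I'$ gives a union of discs. The product of their mapping
class groups is $B_{I'}$. Thus
\begin{equation}\label{stabiliser}
B_{I'}=\{b\in B_{T'}\mid b\gamma_e=\gamma_e\text{ for all }e\notin I'\}.
\end{equation}

\begin{proposition}\label{detection}
Let $s,t\in T$ and let $g\in B_T$ lie outside $B_{T-s}B_{T-t}$.
\begin{enumerate}
\item[(i)] If $s=t$, then $\psi(g)\gamma_e\ne\gamma_e$ for some $e\in\pi\inv(s)$.
\item[(ii)] If $s\ne t$, then $i(\gamma_e,\psi(g)\gamma_f)>0$ for some
$e\in\pi\inv(s)$ and $f\in\pi\inv(t)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $b=\psi(g)$, $I=T-s$ and $J=T-t$. By Lemma \ref{descent} we have
$b\notin B_{I'}B_{J'}$. So (i) follows from \eqref{stabiliser}.

For (ii) we first define an invariant. For $a\in B_{T'}$ the cycle
$a\gamma_f-\gamma_f$ is null-homologous in $R_0$. In the complement of the marked
points it is therefore homologous to a unique combination of small positive loops
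around these points. Let $\nu_f(a)$ be the sum of the coefficients. Since braids
permute the classes of the small loops, $\nu_f$ is a homomorphism. It vanishes on
$\be$ for $e\ne f$. It also vanishes for $e=f$, where the two coefficients are $1$
and $-1$. So $\nu_f=0$.

Suppose that all the intersection numbers in (ii) are zero. After removing bigons,
each $b\gamma_f$ with $f\in\pi\inv(t)$ lies in one of the discs obtained by
cutting along the $\gamma_e$ with $e\in\pi\inv(s)$. This is the disc containing
$\gamma_f$, because the two arcs have the same endpoints. Since $\nu_f(b)=0$, the
arcs $\gamma_f$ and $b\gamma_f$ have the same number of marked points on each side
in that disc.

In each disc, the families $(\gamma_f)$ and $(b\gamma_f)$ thus cut out
corresponding regions with equal numbers of marked points. Hence a homeomorphism
of the disc, fixing its boundary, carries one family to the other. We obtain
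$a\in B_{I'}$ with $a\gamma_f=b\gamma_f$ for all $f\in\pi\inv(t)$. By
\eqref{stabiliser} we have $a\inv b\in B_{J'}$, a contradiction.
\end{proof}

\section{A cocycle with values in a surface braid group}
In this section $(W,S)$ is arbitrary, and $T\subset S$ has one of the types in
(P). We keep the notation $T'$, $\pi$, $\psi$, $R_0$, $\gamma_e$ of Section
\ref{types}. We extend $\psi$ to a cocycle on the whole of $B_W$. The target uses
one generator for each root, as in the virtual Artin groups of \cite{BPT}.

\begin{proposition}\label{cocycle}
There exist a surface $R$ obtained from $R_0$ by attaching bands away from the
arcs $\gamma_e$, a finite right $B_W$-set $\cJ$ with a base point $j_0$, and a map
$\kappa:\cJ\times B_W\to\Br(R)$ such that:
\begin{enumerate}
\item[(i)] $\kappa(j,gh)=\kappa(j,g)\kappa(jg,h)$;
\item[(ii)] $j_0g=j_0$ and $\kappa(j_0,g)=\psi(g)$ for $g\in B_T$;
\item[(iii)] if $s\in T$, $j\in j_0B_{S-s}$ and $g\in B_{S-s}$, then
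$\kappa(j,g)$ fixes $\gamma_e$ for all $e\in\pi\inv(s)$.
\end{enumerate}
\end{proposition}

We first pass to a simply laced diagram, by a variant of the foldings of
\cite{Crisp1}.

\begin{lemma}\label{unfolding}
There are a finite simply laced diagram $\hat S$ containing $T'$ and an extension
$\pi:\hat S\to S$ of $\pi$ with the following properties. No edge joins two
vertices of the same fibre, $T'$ is a connected component of the full preimage of
$T$, and $\bs\mapsto\prod_{\pi(u)=s}\bu$ defines a homomorphism from $B_W$ to the
Artin group $\hat B$ of $\hat S$.
\end{lemma}
\begin{proof}
Let $L$ be a positive even integer divisible by $2(m_{s,t}-1)$ whenever
$3\le m_{s,t}<\infty$. Take fibres of size $L$, containing the fibres of $T'$.
When $m_{s,t}$ is $2$ or $\infty$, put no edge between the fibres of $s$ and $t$.

When $3\le m=m_{s,t}<\infty$, partition the union of the two fibres into paths
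with $m-1$ vertices, alternating between the fibres. This is possible: take
$L/(m-1)$ paths starting in each fibre. If $s,t\in T$, the part of $T'$ above
$\{s,t\}$ consists of one or two such paths, and we choose the partition so that
it contains them. Then $T'$ is a component of the preimage of $T$.

In the Artin group of type $A_{m-1}$, the product of the odd generators and the
product of the even generators satisfy the braid relation of length $m$, both
sides being the Garside element. This gives the homomorphism.
\end{proof}

Outside Lemma \ref{unfolding}, the notation $\pi\inv(s)$ always refers to the
fibre in $T'$.

\begin{proof}[Proof of Proposition \ref{cocycle}]
Let $Q$ be the vector space over $\bbF_5$ with basis $(\alpha_u)_{u\in\hat S}$.
Give it the symmetric form for which $(\alpha_u,\alpha_v)$ is $2$ if $u=v$, is
$-1$ if $u$ and $v$ are joined, and is $0$ otherwise. For $a\in Q$ with $(a,a)=2$
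put $r_a(x)=x-(x,a)a$, and write $r_u$ for $r_{\alpha_u}$.

Let $U$ be the span of the $\alpha_e$ with $e\in T'$. Let $\Psi\subset U$ be the
set of images of these vectors under the group generated by the $r_e$ with
$e\in T'$. Then $\Psi$ is stable under $r_a$ for $a\in\Psi$; in particular
$\Psi=-\Psi$.

Orient $\Gamma_0$ as a directed path or cycle. If $e$ goes from $p$ to $q$, put
$\partial\alpha_e=\epsilon_p-\epsilon_q$, where $(\epsilon_p)$ is the standard
orthonormal basis of $\bbF_5^k$. The linear map $\partial:U\to\bbF_5^k$ preserves
the forms. So for each $a\in\Psi$ we have $\partial a=\epsilon_p-\epsilon_q$ for
some $p\ne q$. Let $\Gamma$ be the graph on $1,\ldots,k$ with one edge for each
$a\in\Psi$, joining these two vertices. It contains $\Gamma_0$. Thicken it to a
surface $R$ containing $R_0$, and let $\sigma_a\in\Br(R)$ be the half-twist along
the edge $a$.

If $(a,b)=0$ the edges $a$ and $b$ are disjoint. If $(a,b)=-1$ they have exactly
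one common vertex. Hence
\begin{equation}\label{halftwists}
\sigma_a\sigma_b=\sigma_b\sigma_a\ \text{ if }(a,b)=0,\qquad
\sigma_a\sigma_b\sigma_a=\sigma_b\sigma_a\sigma_b\ \text{ if }(a,b)=-1.
\end{equation}

Let $\cJ$ be the set of injective linear maps $j:U\to Q$ preserving the form, and
let $j_0$ be the inclusion. For $u\in\hat S$ define
$$(j\bu,\ \kappa(j,\bu))=\begin{cases}
(j,\ \sigma_a)&\text{if }\alpha_u=j(a)\text{ with }a\in\Psi,\\
(r_u\circ j,\ 1)&\text{if }\alpha_u\notin j(\Psi).\end{cases}$$
The map $j\mapsto j\bu$ is an involution. So these formulas define an action of
the free group on $\hat S$, and a cocycle satisfying (i). We check that the two
sides of each braid relation have the same effect on $j$ and the same value of
$\kappa$.

Case 1: $u$ and $v$ are not joined. If $\alpha_u$ and $\alpha_v$ both lie in
$j(\Psi)$, we use \eqref{halftwists}. If $\alpha_u=j(a)$ with $a\in\Psi$ and
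$\alpha_v\notin j(\Psi)$, then also $\alpha_u=r_vj(a)$. Both $\bu\bv$ and $\bv\bu$
then give $(r_vj,\sigma_a)$. If neither vector lies in $j(\Psi)$, both words give
$(r_ur_vj,1)$.

Case 2: $u$ and $v$ are joined. The set $j(\Psi)$ is stable under the reflections
in its elements. So it contains none, exactly one, or all of the vectors
$\alpha_u$, $\alpha_v$, $\alpha_u+\alpha_v$. If it contains all, we use
\eqref{halftwists}. If it contains none, both $\bu\bv\bu$ and $\bv\bu\bv$ give
$(r_ur_vr_uj,1)$.

If it contains exactly one, then $j$ is one of three maps $j_1$, $j_2=r_vj_1$,
$j_3=r_uj_2$, where for some $a\in\Psi$
$$j_1(a)=\alpha_u,\qquad j_2(a)=\alpha_u+\alpha_v,\qquad j_3(a)=\alpha_v.$$
The letter $\bu$ fixes $j_1$, with value $\sigma_a$, and exchanges $j_2$ and
$j_3$, with value $1$. The letter $\bv$ fixes $j_3$, with value $\sigma_a$, and
exchanges $j_1$ and $j_2$, with value $1$. So both $\bu\bv\bu$ and $\bv\bu\bv$
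send $j_l$ to $j_{4-l}$, with value $\sigma_a$.

Thus the action and the cocycle descend to $\hat B$. We pull them back to $B_W$ by
Lemma \ref{unfolding}, and (i) holds.

For $e\in T'$ the letter $\be$ fixes $j_0$, and its value is the half-twist along
$e$. If $u$ lies above $T$ but not in $T'$, then $\alpha_u$ is outside $U$ and
orthogonal to $U$. So $\bu$ fixes $j_0$ with value $1$. This proves (ii).

For (iii), let $e\in\pi\inv(s)$, and let $\omega$ be the linear form on $Q$ giving
the coefficient of $\alpha_e$. It is invariant under $r_u$ for $u\ne e$, and the
image of $B_{S-s}$ in $\hat B$ is written with such letters $\bu$. These letters
therefore preserve the set of $j$ with $\omega\circ j=\omega|_U$, which contains
$j_0$. For $j$ in this set and $u\ne e$, an equality $\alpha_u=j(a)$ forces
$\omega(a)=0$, so $a\ne\alpha_e$. The half-twist $\sigma_a$ is then supported away
from $\gamma_e$.
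\end{proof}

\section{Embedding of a subgroup of finite index of $B_W$}\label{embedding}
We now assume (P) and prove Theorem \ref{artin}.

\subsection{The cube complex}
Let $X$ be the complex whose vertices are the cosets $aB_K$, where $a\in B_W$ and
$K\subset S$ is free of infinity (possibly empty). Its cubes are the intervals
$[aB_K,aB_L]$ for inclusion. By [\cite{GP}, \S4], $X$ is a CAT(0) cube complex.
The vertex $x_0=B_\emptyset$ has trivial stabiliser in $B_W$.

We orient the edge $aB_K\subset aB_{K\cup\{s\}}$ by inclusion. We give it the type
$s$ and the \emph{label} $(s,aB_{S-s})$. Opposite edges of a square have the same
label, so each hyperplane has a label. Two crossing hyperplanes have labels
$(s,aB_{S-s})$ and $(t,aB_{S-t})$ for a common $a$, with $s\ne t$ and
$m_{s,t}<\infty$.

\begin{lemma}\label{osculation}
Let $H$ and $H'$ be osculating hyperplanes of types $s$ and $t$. Then either
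$m_{s,t}=\infty$, or their labels are $(s,aB_{S-s})$ and $(t,agB_{S-t})$, where
$g\in B_T\setminus B_{T-s}B_{T-t}$ for some irreducible subset $T$ which is free
of infinity and contains $s$ and $t$.
\end{lemma}
\begin{proof}
The hyperplanes are dual to two distinct edges at a vertex $aB_K$ which do not
span a square. An edge going up from $aB_K$ and an edge going down always span a
square. Two edges going up span a square unless $m_{s,t}=\infty$.

If both edges go down, we may choose $a$ so that their other ends are $aB_{K-s}$
and $agB_{K-t}$, with $g\in B_K$. These cosets are disjoint, for otherwise the
edges would be equal or would span a square. So $g\notin B_{K-s}B_{K-t}$. Now
$B_K$ is the direct product of the groups of the irreducible components of $K$.
Hence $s$ and $t$ lie in the same component $T$, and we may replace $g$ by its
factor in $B_T$.
\end{proof}

\subsection{The surface}
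For each irreducible subset $T$ which is free of infinity, let $R_T$, $\cJ_T$,
$j_T$ and $\kappa_T$ be the surface, the finite set, the base point and the
cocycle of Proposition \ref{cocycle}. We start from the following finite family of
surfaces, called \emph{sheets}. Each carries some properly embedded arcs, called
\emph{slots}, and each slot has a type in $S$.
\begin{itemize}
\item For each $T$ and each $j\in\cJ_T$ we take a copy $R_{T,j}$ of $R_T$. Its
slots are the arcs $\gamma_e$ with $e\in T'$, and $\gamma_e$ has type $\pi(e)$.
\item For each pair $\{s,t\}$ with $m_{s,t}=\infty$ we take a disc without marked
points. Its slots are two chords which cross once, of types $s$ and $t$.
\end{itemize}

For each $s\in S$ take also a rectangle $D_s$. Give it three marked points $o_s$,
$p_s$, $q_s$, from left to right on a horizontal line. For each slot of type $s$,
join $D_s$ to the two endpoints of the slot by two bands. We attach these two
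bands next to each other on the lower side of $D_s$, below the segment
$[p_s,q_s]$, and compatibly with the orientations. Finally we attach further
bands, away from the slots, to obtain a connected oriented surface $\Sigma$ of
genus at least $2$ with connected boundary.

We call \emph{joints} the cocores of all the bands added in the last paragraph.
Cutting $\Sigma$ along the joints gives back the sheets and the rectangles.

The group $B_W$ acts on the right on the finite set of triples $(T,j,x)$, where
$j\in\cJ_T$ and $x$ is a marked point of $R_T$, by
$$(T,j,x)g=(T,jg,\kappa_T(j,g)\inv x).$$
Let $G$ be the kernel of this action; it has finite index in $B_W$. For $g\in G$
let $\varphi_0(g)$ act as $\kappa_T(j,g)$ on each sheet $R_{T,j}$, and as the
identity elsewhere. By Proposition \ref{cocycle}(i) this defines a homomorphism
$\varphi_0:G\to\PBr(\Sigma)$.

\subsection{The curves}
Let $H$ be a hyperplane with label $(s,aB_{S-s})$. A slot $\gamma_e$ of type $s$
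in $R_{T,j}$ is \emph{used} by $H$ if $ja\in j_TB_{S-s}$. In that case its
\emph{detour} is the arc $\kappa_T(j,a)\gamma_e$. By Proposition \ref{cocycle}(i)
and (iii), these notions do not depend on the choice of $a$ in its coset. A slot
of type $s$ in one of the discs is always used, and is its own detour.

Define an arc $\lambda_H$ from $p_s$ to $q_s$ as follows. It runs from left to
right in $D_s$. On reaching the pair of bands of a used slot, it leaves $D_s$ by
the first band, follows the detour, and returns by the second band. The detours of
$H$ in a given sheet are disjoint, so $\lambda_H$ is simple. It crosses each joint
at most once.

Let $c_H$ be the boundary of a regular neighbourhood of $\lambda_H$. Let $\mu_s$
be the boundary of a regular neighbourhood of the segment $[o_s,p_s]$.

\begin{proposition}\label{curves}
The curves $c_H$ and $\mu_s$ form a system of curves for $\varphi_0$.
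\end{proposition}
\begin{proof}
We check the four conditions of Definition \ref{system}.

(a) For $g\in G$ we have $jga=ja$ and
$\kappa_T(j,ga)=\kappa_T(j,g)\kappa_T(j,a)$. Hence
$\lambda_{gH}=\varphi_0(g)\lambda_H$.

(b) Crossing hyperplanes have labels $(s,aB_{S-s})$ and $(t,aB_{S-t})$, with
$s\ne t$ and $m_{s,t}<\infty$. No disc sheet carries both types. In $R_{T,j}$
their detours are the images of disjoint slots under the same mapping class
$\kappa_T(j,a)$. So $\lambda_H$ and $\lambda_{H'}$ are disjoint.

(d) If $H$ has type $s$, then $\lambda_H$ meets $[o_s,p_s]$ only at the endpoint
$p_s$, so $i(\mu_s,c_H)=2$. Otherwise $\lambda_H$ does not enter $D_s$.

(c) Let $H$ and $H'$ osculate, with types $s$ and $t$. If $m_{s,t}=\infty$, their
detours in the disc of $\{s,t\}$ have intersection number $1$. Otherwise take $T$,
$a$ and $g$ as in Lemma \ref{osculation}, and consider the sheet $R_{T,j}$ with
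$j=j_Ta\inv$. By Proposition \ref{cocycle}(ii) we have $ja=jag=j_T$. So in this
sheet $H$ uses all the slots of type $s$, and $H'$ uses all those of type $t$.
Their detours are
$$\kappa_T(j,a)\gamma_e\quad(e\in\pi\inv(s))\qquad\text{and}\qquad
\kappa_T(j,a)\psi(g)\gamma_f\quad(f\in\pi\inv(t)).$$
We apply Proposition \ref{detection}. Its conclusions persist in $R_T$, because
attaching bands creates no bigon and is injective on fundamental groups. If
$s\ne t$, we obtain two detours with positive intersection number in the sheet. If
$s=t$, we obtain a slot whose detours for $H$ and $H'$ are not isotopic. It
remains to pass from the sheet to $\Sigma$.

Suppose that $s\ne t$. Put the detours of $H$ and $H'$ in minimal position in each
sheet. The arcs $\lambda_H$ and $\lambda_{H'}$ use different bands, so their union
meets each joint at most once. The boundary of a bigon meets each joint an even
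number of times. So a bigon would miss the joints and lie in a sheet, which is
impossible. The four endpoints are distinct, so the bigon criterion gives
$i(\lambda_H,\lambda_{H'})>0$. If $c_H$ and $c_{H'}$ were disjoint, the
twice-marked discs they bound would be disjoint, and so would the two arcs. Hence
$i(c_H,c_{H'})>0$.

Suppose that $s=t$. The joints express the fundamental group of $\Sigma$ minus its
marked points as that of a graph of groups with trivial edge groups. Each of our
arcs crosses each joint at most once, so it is in reduced form. Its homotopy class
therefore determines the homotopy classes of its detours. Thus $\lambda_H$ and
$\lambda_{H'}$ are not isotopic. If $c_H$ and $c_{H'}$ were disjoint, they would
bound nested discs, each with marked points exactly $p_s$ and $q_s$. Such a disc
contains only one arc from $p_s$ to $q_s$ up to isotopy. Hence again
$i(c_H,c_{H'})>0$.
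\end{proof}

\begin{proof}[Proof of Theorem \ref{artin}]
Propositions \ref{criterion} and \ref{curves} give a homomorphism
$\varphi:G\to\Mod(\Sigma)$ whose kernel fixes $x_0$. So $\varphi$ is injective.
Each $c_H$ bounds a disc, so $\tau_{c_H}$ is a pure braid. As $\varphi_0$ takes
values in $\PBr(\Sigma)$, so does $\varphi$.
\end{proof}

\section{Application to virtual braid groups}
For $KB_n$ the finite sets $\cJ_T$ are not needed. This is why the embedding is
defined on the whole group and uses only $n$ strands.

\begin{proof}[Proof of Theorem \ref{virtual}]
Identify the set $S$ of generators $\delta_{ij}$ with the set of edges of the
complete directed graph on $1,\ldots,n$. By \eqref{KB}, an irreducible subset $T$
which is free of infinity is a directed path, or a directed cycle of length at
least $3$. So it has type $A$ or $\tilde A$, and $T'=T$.

Thicken the complete directed graph to a surface $R$. For $s\in S$ let $\sigma_s$
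be the half-twist along $s$, and let $\gamma_s$ be the cocore of its band. By
\eqref{KB}, $\bs\mapsto\sigma_s$ defines a homomorphism
$\varphi_0:KB_n\to\Br(R)$. The subgroup $\varphi_0(B_{S-s})$ fixes $\gamma_s$.

Build $\Sigma$ as in Section \ref{embedding}, replacing all the sheets $R_{T,j}$
by the single sheet $R$, with one slot $\gamma_s$ of each type. A hyperplane with
label $(s,aB_{S-s})$ uses this slot, with detour $\varphi_0(a)\gamma_s$. For each
$T$, the thickening of the path or cycle $T$ is a copy of $R_0$ in $R$, on which
$B_T$ acts as in Section \ref{types}. The surface $R$ is obtained from it and from
the other vertex discs by attaching bands, so Proposition \ref{detection} holds in
$R$. The proof of Proposition \ref{curves} now applies with $G=KB_n$, reading
$\varphi_0(a)$ for $\kappa_T(j,a)$. Proposition \ref{criterion} gives an injective
homomorphism $\varphi:KB_n\to\Mod(\Sigma)$.

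Let $H$ be dual to the edge from $x_0$ to $B_{\{s\}}$, and put $\tau=\tau_{c_H}$.
The path $x_0$, $B_{\{s\}}$, $\bs x_0$ crosses $H$ upwards and then $\bs H$
downwards. So
$$\varphi(\bs)=\tau^M(\sigma_s\tau^{-M}\sigma_s\inv)\sigma_s
=\tau^M\sigma_s\tau^{-M}.$$
This is the half-twist along an arc with the same endpoints as the edge $s$. Hence
the image of $\varphi$ lies in the braid group on the points $1,\ldots,n$ of the
surface $\Sigma$ punctured at the points $o_s$, $p_s$, $q_s$. Replacing these
punctures by boundary components does not change that braid group.
\end{proof}

\section{Extensions of free groups and actions on free groups}
\begin{proof}[Proof of Corollary \ref{consequences}]
By the two preceding sections, $G$ has a normal subgroup $G_0$ of finite index $d$
which embeds in a group $\PBr(\Sigma)$, where $\Sigma$ has connected boundary. For
$VB_n$ we take $G_0$ inside the subgroup of $KB_n$ sent to pure braids, and we
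keep the points $o_s$, $p_s$, $q_s$ as strands.

(i) Forget the strands one at a time. By the Fadell--Neuwirth fibrations
\cite{FN}, the kernels form a finite normal series of $\PBr(\Sigma)$. Its
quotients are fundamental groups of punctured copies of $\Sigma$, so they are
free. The intersection of this series with $G_0$ has free quotients.

(ii) Let $F$ be the fundamental group of $\Sigma$ minus its marked points, based
on the boundary. It is free of finite rank. Since the boundary is connected,
$\Mod(\Sigma)$ acts faithfully on $F$. By the Kaloujnine--Krasner theorem, $G$
embeds in $G_0\wr(G/G_0)$, hence in $\Aut(F)\wr\mathfrak S_d$. This last group
acts faithfully on the free product of $d$ copies of $F$.

(iii) We follow \cite{Bridson}. Take a closed connected oriented surface of genus
at least $2$ on which $G/G_0$ acts freely, preserving the orientation. Remove an
orbit of $d$ disjoint discs, and glue in copies of $\Sigma$ equivariantly. Their
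boundaries are essential and pairwise non-isotopic, so $\Mod(\Sigma)^d$ injects in
the mapping class group of the resulting surface [\cite{FM}, Theorem 3.18]. The
group $G/G_0$ permutes the copies freely. So this mapping class group contains
$\Mod(\Sigma)\wr(G/G_0)$, and therefore contains $G$.
\end{proof}

\begin{remark}
The dependence on (P) lies in the models of Section \ref{types} and in their
extension, Proposition \ref{cocycle}. Proposition \ref{criterion} and Lemma
\ref{osculation} are general. Type $D_n$ has a faithful representation by Dehn
twists \cite{PV}, but we have no analogue of Proposition \ref{detection} for it.
For $E_6$, $E_7$ and $E_8$ the corresponding representation is not faithful
\cite{Wajnryb}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BB} V. Bardakov, P. Bellingeri, Combinatorial properties of virtual
braids, Topology Appl. 156 (2009).
\bibitem{BMN} V. Bardakov, Yu. Mikhalchishina, M. Neshchadim, Representations of
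virtual braids by automorphisms and virtual knot groups, arXiv:1603.01425.
\bibitem{Behrstock} J. Behrstock, Asymptotic geometry of the mapping class group
and Teichm\"uller space, Geom. Topol. 10 (2006).
\bibitem{BPT} P. Bellingeri, L. Paris, A.-L. Thiel, Virtual Artin groups, Proc.
Lond. Math. Soc. 126 (2023).
\bibitem{Bestvina} M. Bestvina, Non-positively curved aspects of Artin groups of
finite type, Geom. Topol. 3 (1999).
\bibitem{BMP} R. Blasco-Garc\'ia, C. Mart\'inez-P\'erez, L. Paris, Poly-freeness
of even Artin groups of FC type, Groups Geom. Dyn. 13 (2019).
\bibitem{Bridson} M. Bridson, On the subgroups of right-angled Artin groups and
mapping class groups, Math. Res. Lett. 20 (2013).
\bibitem{Brieskorn} E. Brieskorn, Sur les groupes de tresses, S\'eminaire Bourbaki
401, Lecture Notes in Math. 317, Springer, 1973.
\bibitem{Chterental} O. Chterental, Virtual braids and virtual curve diagrams,
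J. Knot Theory Ramifications 24 (2015).
\bibitem{CLM} M. Clay, C. Leininger, J. Mangahas, The geometry of right-angled
Artin subgroups of mapping class groups, Groups Geom. Dyn. 6 (2012).
\bibitem{Crisp1} J. Crisp, Injective maps between Artin groups, in Geometric group
theory down under, de Gruyter, 1999.
\bibitem{Crisp2} J. Crisp, Symmetrical subgroups of Artin groups, Adv. Math. 152
(2000).
\bibitem{CP} J. Crisp, L. Paris, The solution to a conjecture of Tits on the
subgroup generated by the squares of the generators of an Artin group, Invent.
Math. 145 (2001).
\bibitem{CW} J. Crisp, B. Wiest, Embeddings of graph braid and surface groups in
right-angled Artin groups and braid groups, Algebr. Geom. Topol. 4 (2004).
\bibitem{Digne} F. Digne, Pr\'esentation des groupes de tresses purs et de
certaines de leurs extensions, arXiv preprint, November 2015.
\bibitem{DigneC} F. Digne, A Garside presentation for Artin--Tits groups of type
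$\tilde C_n$, Ann. Inst. Fourier 62 (2012).
\bibitem{FN} E. Fadell, L. Neuwirth, Configuration spaces, Math. Scand. 10 (1962).
\bibitem{FM} B. Farb, D. Margalit, A primer on mapping class groups, Princeton
University Press, 2012.
\bibitem{GP} E. Godelle, L. Paris, $K(\pi,1)$ and word problems for infinite type
Artin--Tits groups, and applications to virtual braid groups, Math. Z. 272 (2012).
\bibitem{HW} F. Haglund, D. Wise, Special cube complexes, Geom. Funct. Anal. 17
(2008).
\bibitem{HS} S. Hermiller, Z. \v Suni\'c, Poly-free constructions for right-angled
Artin groups, J. Group Theory 10 (2007).
\bibitem{KP} R. Kent, D. Peifer, A geometric and algebraic description of annular
braid groups, Internat. J. Algebra Comput. 12 (2002).
\bibitem{KK} S. Kim, T. Koberda, Anti-trees and right-angled Artin subgroups of
braid groups, Geom. Topol. 19 (2015).
\bibitem{Koberda} T. Koberda, Right-angled Artin groups and a generalized
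isomorphism problem for finitely generated subgroups of mapping class groups,
Geom. Funct. Anal. 22 (2012).
\bibitem{LR} C. Leininger, A. Reid, A combination theorem for Veech subgroups of
the mapping class group, Geom. Funct. Anal. 16 (2006).
\bibitem{Lek} H. van der Lek, The homotopy type of complex hyperplane complements,
thesis, Nijmegen, 1983.
\bibitem{MM} H. Masur, Y. Minsky, Geometry of the complex of curves II:
hierarchical structure, Geom. Funct. Anal. 10 (2000).
\bibitem{PV} B. Perron, J.-P. Vannier, Groupe de monodromie g\'eom\'etrique des
singularit\'es simples, Math. Ann. 306 (1996).
\bibitem{Wajnryb} B. Wajnryb, Artin groups and geometric monodromy, Invent. Math.
138 (1999).
\end{thebibliography}
\end{document}
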